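\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[Local Fatou theorem and density of energy]{A short proof of the local Fatou theorem and of the density of energy criterion on hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short analytic proof of Petit's local Fatou theorem and of his density of energy criterion for harmonic functions on Gromov hyperbolic, coercive, roughly starlike manifolds. The first follows from a minimum principle. For the second, the supremum of the density over all levels is bounded by applying Green's formula to an entropy. No Brownian motion is used. We also show that the density criterion, originally stated for tubes of any radius, needs a lower bound on the radius.
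\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Negatively curved manifolds carry many positive harmonic functions. By the work of M.T.~Anderson and R.~Schoen \cite{AS85} and of A.~Ancona \cite{Anc87,Anc90}, these functions are Poisson integrals over the boundary at infinity, and they have non-tangential limits almost everywhere, as in Fatou's theorem.

In the Euclidean half-space, positivity can be replaced by a condition on a single cone at each boundary point. One may ask for boundedness (A.P.~Calder\'on \cite{Cal50}), for a one-sided bound (L.~Carleson \cite{Car62}), or for a finite area integral (E.M.~Stein \cite{Ste61}). J.~Brossard \cite{Bro88} added the finiteness of the density of the area integral, a quantity due to R.F.~Gundy \cite{Gun83}. F.~Mouton \cite{Mou95,Mou07} studied these criteria in pinched negative curvature, and C.~Petit \cite{Pet13} extended them to Gromov hyperbolic manifolds. Our purpose is to give a simpler proof of Petit's results.

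As in \cite{Pet13}, condition ($\clubsuit$) means that the Riemannian manifold $M$ is complete, simply connected, coercive, $\delta$-hyperbolic, and $K$-roughly starlike with respect to a point $o$. Section \ref{s:prelim} recalls the definitions. We write $\mu$ for the harmonic measure on the boundary $\partial M$, and we set
$$c_0:=K+3\delta .$$
For $\theta\in\partial M$ and $c>0$, the \emph{tube} $\Gamma_c^\theta$ is the set of points at distance less than $c$ from some geodesic ray joining $o$ to $\theta$. A function \emph{converges non-tangentially} at $\theta$ if it has a finite limit at $\theta$ within each of these tubes. The point $\theta$ is \emph{tangential} for an open set $U$ if every $\Gamma_c^\theta\setminus U$ is bounded.

\begin{theorem}\label{t:fatou}
Assume $(\clubsuit)$. A non-negative harmonic function on an open set $U\subset M$ converges non-tangentially at $\mu$-almost every point which is tangential for $U$.
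\end{theorem}

\begin{corollary}\label{c:below}
Assume $(\clubsuit)$ and let $u$ be harmonic on $M$. Up to $\mu$-null sets, $u$ converges non-tangentially at $\theta$ if and only if it is bounded below on every tube $\Gamma_c^\theta$, and if and only if it is bounded below on one such tube with $c>c_0$.
\end{corollary}

We use the convention $\Delta=\operatorname{div}\nabla$. If $u$ is harmonic and $r\in\R$, then $\nu_r:=\frac12\Delta|u-r|=\Delta(u-r)^+$ is a positive measure carried by $\{u=r\}$. The \emph{density of energy} and the \emph{energy} of $u$ in a tube are
$$D_c^r(\theta):=\nu_r(\Gamma_c^\theta),\qquad J_c^\theta:=\int_{\Gamma_c^\theta}|\nabla u|^2 .$$

\begin{theorem}\label{t:density}
Assume $(\clubsuit)$, let $u$ be harmonic on $M$ and let $c>0$. Consider the properties
\begin{enumerate}
\item $u$ converges non-tangentially at $\theta$;
\item $\sup_{r\in\R}D_c^r(\theta)<\infty$;
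\item $D_c^0(\theta)<\infty$.
\end{enumerate}
For $\mu$-almost every $\theta$ we have $(1)\Rightarrow(2)\Rightarrow(3)$. If $c>c_0$, the three properties are equivalent for $\mu$-almost every $\theta$.
\end{theorem}

\begin{corollary}\label{c:energy}
Assume $(\clubsuit)$ and let $u$ be harmonic on $M$. Up to $\mu$-null sets, $u$ converges non-tangentially at $\theta$ if and only if $J_c^\theta<\infty$ for all $c>0$.
\end{corollary}

These statements differ from those of \cite{Pet13} in one respect: the restriction $c>c_0$ does not appear in Corollary 1.2 and Theorem 1.3 of that paper. Their proofs, however, go through its Lemma 5.1, which is established for $c>K+6\delta$. Our range is larger than this one, and some restriction is necessary.

\begin{proposition}\label{p:example}
There are a manifold $M$ satisfying $(\clubsuit)$, a radius $c>0$ and a harmonic function $u$ on $M$ with the following properties. For $\mu$-almost every $\theta$, we have $\frac12\le u\le\frac32$ on $\Gamma_c^\theta$ and $\sup_rD_c^r(\theta)<\infty$. Yet $u$ converges non-tangentially at no point of $\partial M$.
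\end{proposition}

The only previous proof of Theorems \ref{t:fatou} and \ref{t:density} known to us in this generality is Petit's. It uses conditioned Brownian motion and its zero-one law, the global Fatou theorem, a comparison of the Green function of $M$ with that of a union of tubes, and the Barlow--Yor inequalities for local times \cite{BY81}. We need none of these. Like Petit, we start from Harnack's inequality and from Ancona's results on the Green function and the Martin boundary. Two short lemmas then do most of the work.

The first is a minimum principle, Lemma \ref{l:min}, from which Theorem \ref{t:fatou} follows by means of Calder\'on's barrier \cite{Cal50}. It rests on the classical fact that a non-tangential sequence of balls is not minimally thin \cite{BD63}, \cite[Lemma 6.4]{Anc90}; see also \cite{Dah76}. We prove what we need directly, without fine limits.

The second, Lemma \ref{l:entropy}, bounds a maximum by an entropy and gives the supremum over $r$ in Theorem \ref{t:density}. The surrounding scheme (Tanaka's formula, chaining in $r$, absorption of a square root) is modelled on M.T.~Barlow and M.~Yor \cite{BY82}, and the Green weight comes from \cite{Bro88}. In the half-space, R.F.~Gundy and M.L.~Silverstein \cite{GS85} gave an analytic treatment based on singular integrals. Our lemma replaces both the martingale inequalities and the singular integrals. It is a relative of the information-theoretic maximal inequalities of \cite{RZ16,AAV18}; we have not met it in the present context.

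Two other steps are shortened forms of earlier arguments. Lemma \ref{l:shadow} follows the idea of \cite[Lemma 5.1]{Pet13}, and the implication $(3)\Rightarrow(1)$ follows \cite{Bro88,Mou07}.

Sections \ref{s:prelim} and \ref{s:harnack} collect the standard facts and the results that we quote. Section \ref{s:nt} contains the geometric lemma and the minimum principle. Theorems \ref{t:fatou} and \ref{t:density} are proved, with their corollaries, in Sections \ref{s:fatou} and \ref{s:density}. Section \ref{s:example} constructs the example and is not used elsewhere.

\section{Preliminaries}\label{s:prelim}

Throughout, $M$ satisfies ($\clubsuit$) and $|x|:=d(o,x)$. Geodesics are minimizing. Integrals with no measure indicated are taken with respect to volume. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Gromov hyperbolic spaces}

We refer to \cite[Chapter III.H]{BH99}. With $(y,z)_x:=\frac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr)$, the manifold is \emph{$\delta$-hyperbolic} if
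\begin{equation}\label{e:hyp}
(y,z)_x\ge\min\{(y,p)_x,(p,z)_x\}-\delta
\end{equation}
for all $x,y,z,p$. Every geodesic segment $[y,z]$ then satisfies
$$(y,z)_x\le d(x,[y,z])\le(y,z)_x+2\delta .$$
For $\theta\in\partial M$ put $(z,\theta)_x=(\theta,z)_x:=\liminf_{y\to\theta}(z,y)_x$. Inequality \eqref{e:hyp} remains true when one of $y,z,p$ is a boundary point. By the Arzel\`a--Ascoli theorem, some ray from $z$ to $\theta$ passes within $(z,\theta)_x+2\delta$ of $x$. Hence
\begin{equation}\label{e:tube}
x\in\Gamma_c^\theta\ \Longrightarrow\ (o,\theta)_x<c\ \Longrightarrow\ x\in\Gamma_{c+2\delta}^\theta .
\end{equation}
The distance from $x$ to the union of the rays from $o$ to $\theta$ is lower semicontinuous in $(x,\theta)$, so $\{(x,\theta):x\in\Gamma_c^\theta\}$ is a Borel set. Since tubes are open, it follows that the subsets of $\partial M$ used below are Borel. We write
$$\Gamma_c(E):=\bigcup_{\theta\in E}\Gamma_c^\theta,\qquad S_c(x):=\{\theta\in\partial M: x\in\Gamma_c^\theta\}.$$

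\subsection{Roughly starlike and coercive manifolds}

The manifold is \emph{$K$-roughly starlike} if each point is within distance $K$ of a ray issued from $o$. It is \emph{coercive} if the balls of some fixed radius are uniformly bi-Lipschitz diffeomorphic to open subsets of Euclidean space and the bottom of the spectrum of $-\Delta$ is positive. There is then a symmetric minimal Green function $G$, normalized by $\Delta G(\cdot,y)=-\delta_y$. We put $g:=G(o,\cdot)$.

\subsection{Green's formula}

Let $V\ni o$ be a bounded smooth domain, with Green function $g_V$ and harmonic measure $\omega_V$, both taken at $o$. For $F\in C^2(\overline V)$,
\begin{equation}\label{e:green}
\int_V g_V\,\Delta F=\int_{\partial V}F\,d\omega_V-F(o).
\end{equation}
This also holds for continuous subharmonic $F$ on $M$, where $\Delta F$ is a positive measure. As $V$ exhausts $M$, $g_V$ increases to $g$, so such an $F$ satisfies
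\begin{equation}\label{e:riesz}
\int_M g\,\Delta F\le\sup F-\inf F .
\end{equation}

We also use the harmonic measure $\omega$ of an arbitrary open set $D\subset M$ at a point $z\in D$. It is a measure on the boundary $\partial D$ of $D$ in $M$, and
\begin{equation}\label{e:sweep}
\int v\,d\omega\le v(z),\qquad \int G(y,x)\,d\omega(y)=G(z,x)
\end{equation}
for every continuous superharmonic $v\ge0$ on $M$ and every $x\notin\overline D$. The equality holds because $G(\cdot,x)$ is harmonic near $\overline D$ and, by Theorem \ref{t:ancona}, tends to $0$ at infinity.

\section{Harnack inequalities}\label{s:harnack}

We quote two results. The first is Moser's Harnack inequality, together with the resulting H\"older estimate, read in the bi-Lipschitz charts \cite[Chapter 8]{GT01}.

\begin{theorem}\label{t:harnack}
For $0<r<R$ there is a constant $C(r,R)$ such that every non-negative harmonic function $v$ on a ball $B(x,R)$ satisfies $C(r,R)^{-1}v(x)\le v\le C(r,R)v(x)$ on $B(x,r)$. One can arrange that $C(r,1)\to1$ as $r\to0$.
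\end{theorem}

\begin{theorem}[Ancona \cite{Anc87,Anc90}]\label{t:ancona}\leavevmode
\begin{enumerate}
\item[(a)] There is $\beta>0$ such that, for each $\varepsilon>0$, $G(x,y)\le C_\varepsilon e^{-\beta d(x,y)}$ when $d(x,y)\ge\varepsilon$. Moreover $G(x,y)\ge C^{-1}$ when $d(x,y)\le1$.
\item[(b)] If $x$ lies on a geodesic segment $[z,y]$, at distance at least $1$ from its ends, then $C^{-1}G(z,y)\le G(z,x)G(x,y)\le C\,G(z,y)$.
\item[(c)] The limit $P_\theta(x):=\lim_{y\to\theta}G(x,y)/G(o,y)$ exists for all $\theta\in\partial M$. It is positive and harmonic in $x$, and jointly continuous. Each non-negative harmonic function on $M$ equals $\int P_\theta\,d\lambda(\theta)$ for a unique finite positive measure $\lambda$ on $\partial M$.
\end{enumerate}
\end{theorem}

The harmonic measure $\mu$ is the probability measure representing the constant $1$. For a Borel set $E\subset\partial M$ we put
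$$h_E(x)=\mu_x(E):=\int_EP_\theta(x)\,d\mu(\theta).$$

We use (b) only in the following form. For each $a\ge0$ there is $C_a$ such that
\begin{equation}\label{e:ancona}
C_a^{-1}P_\theta(z)\le G(z,x)P_\theta(x)\le C_aP_\theta(z)
\quad\text{if }(z,\theta)_x\le a\text{ and }d(z,x)\ge1 .
\end{equation}
Indeed, some ray from $z$ to $\theta$ contains a point $x'$ with $d(z,x')\ge1$ and $d(x,x')\le a+2\delta+1$. Apply (b) to $z,x',y$, divide by $G(o,y)$, and let $y\to\theta$ along the ray. Harnack's inequality and (a) then allow us to replace $x'$ by $x$. Taking $z=o$ gives
\begin{equation}\label{e:gP}
C_c^{-1}\le gP_\theta\le C_c\quad\text{on }\Gamma_c^\theta\setminus B(o,1).
\end{equation}

\section{Non-tangential behaviour of harmonic measure}\label{s:nt}

\subsection{A geometric lemma}

\begin{lemma}\label{l:shadow}
There is $\eta>0$ such that $\mu_x(S_c(x))\ge\eta$ for all $x\in M$ and $c>c_0$. In particular $\{h_E>1-\eta\}\subset\Gamma_c(E)$ for every Borel set $E$.
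\end{lemma}

\begin{proof}
Take a ray $\gamma$ from $o$ with $d(x,\gamma)\le K$, and let $y=\gamma(|x|+L)$ with $L\ge K+1$. Then $(o,y)_x\le K$ and $L\le d(x,y)\le L+2K$. If $\theta\notin S_c(x)$, then $(o,\theta)_x\ge c-2\delta>K+\delta$ by \eqref{e:tube}, so \eqref{e:hyp} forces $(y,\theta)_x\le K+\delta$. By \eqref{e:ancona}, $P_\theta(y)\le Ce^{-\beta L}P_\theta(x)$. Integration gives $\mu_y(\partial M\setminus S_c(x))\le Ce^{-\beta L}$. Fix $L$ so that this is at most $\frac12$. Then $\mu_y(S_c(x))\ge\frac12$, and Harnack's inequality gives $\mu_x(S_c(x))\ge\eta$. Finally, if $h_E(x)>1-\eta$, then $E$ meets $S_c(x)$.
\end{proof}

\subsection{A minimum principle}

\begin{lemma}\label{l:min}
Let $s\ge0$ be continuous and superharmonic on $M$, let $E\subset\partial M$ be a Borel set, and let $b,c,\varepsilon>0$. Suppose that for each $\theta\in E$ there are points $x\in\Gamma_c^\theta$, arbitrarily far from $o$, with $s\ge b$ on $B(x,\varepsilon)$. Then $s\ge b\,h_E$ on $M$.
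\end{lemma}

\begin{proof}
We first show that $s\ge\kappa b\,h_E$ for some $\kappa\in(0,1)$ depending only on $M,c,\varepsilon$. It suffices to consider a point $z$ of $D:=\{s<b\}$. Let $\omega$ be the harmonic measure of $D$ at $z$.

Given $\theta\in E$, choose $x$ as in the statement with $|x|>|z|+c+\delta+1$. Then $(o,\theta)_x<c$ and $(o,z)_x\ge|x|-|z|>c+\delta$, so $(z,\theta)_x\le c+\delta$ by \eqref{e:hyp}. By Harnack's inequality and Theorem \ref{t:ancona}(a),
$$P_\theta\ge C^{-1}P_\theta(x)\,G(\cdot,x)$$
on $\partial B(x,\varepsilon)$. By the maximum principle this persists outside $B(x,\varepsilon)$, and thus on $\partial D$. Now \eqref{e:sweep} and \eqref{e:ancona} give
$$\int P_\theta\,d\omega\ge C^{-1}P_\theta(x)G(z,x)\ge\kappa P_\theta(z).$$
Integrate over $\theta\in E$. Since $s\ge b\ge b\,h_E$ on $\partial D$, we get
$$s(z)\ge\int s\,d\omega\ge b\int h_E\,d\omega\ge\kappa b\,h_E(z).$$

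The function $s-\kappa b\,h_E$ therefore satisfies the hypotheses with $(1-\kappa)b$ in place of $b$. By induction, $s\ge\bigl(1-(1-\kappa)^n\bigr)b\,h_E$ for all $n$.
\end{proof}

\begin{corollary}\label{c:one}
For every Borel set $E$, the function $h_E$ converges non-tangentially to $1$ at $\mu$-almost every point of $E$.
\end{corollary}

\begin{proof}
Fix $c,t>0$, and let $T$ be the set of $\theta\in E$ at which $\limsup(1-h_E)>t$ in $\Gamma_c^\theta$. By Harnack's inequality, Lemma \ref{l:min} applies to $s=1-h_E$ and $T$, with $\varepsilon=1$ and some $b>0$. Thus $h_{\partial M\setminus E}-b\,h_T\ge0$. By Theorem \ref{t:ancona}(c), the measure $(\ind{\partial M\setminus E}-b\ind{T})\mu$ is positive, so $\mu(T)=0$. Now let $c$ and $t$ range over the positive rationals.
\end{proof}

\section{Local Fatou theorem}\label{s:fatou}

\begin{proof}[Proof of Theorem \ref{t:fatou}]
Let $u\ge0$ be harmonic on $U$. Fix $c>c_0$, $N\ge1$ and $0<b<b'$. Let $E$ be any Borel set of points $\theta$ which are tangential for $U$ and satisfy
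\begin{equation}\label{e:E}
\Gamma_c^\theta\setminus U\subset B(o,N),\qquad\limsup_{x\to\theta,\ x\in\Gamma_c^\theta}u(x)>b' .
\end{equation}
Choose $\lambda$ with $\lambda g>1$ on $B(o,N)$, and consider the barrier
$$q:=2\eta^{-1}(1-h_E)+\lambda g .$$
It is positive and superharmonic, and $q>1$ outside $U$ by Lemma \ref{l:shadow}. By Corollary \ref{c:one}, at almost every point of $E$ we have $h_E\to1$ and $q\to0$ non-tangentially.

Define $s:=\min(u+bq,b)$ on $U$ and $s:=b$ elsewhere. This function is continuous and superharmonic on $U$, and constant on the open set $\{q>1\}\supset M\setminus U$. Hence it is continuous and superharmonic on $M$. For $\theta\in E$, there are points $x\in\Gamma_c^\theta$ arbitrarily far from $o$ with $u(x)>b'$ and $B(x,1)\subset U$. By Theorem \ref{t:harnack}, $u\ge b$ on $B(x,\varepsilon)$, where $\varepsilon$ depends only on $b'/b$. Lemma \ref{l:min} gives $s\ge b\,h_E$, and so
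\begin{equation}\label{e:key}
u\ge b\,(h_E-q)\quad\text{on }U .
\end{equation}

First take for $E$ the set of all tangential points satisfying \eqref{e:E}. By \eqref{e:key}, at almost every one of them $\liminf u\ge b$ in every tube. Letting $c,N,b,b'$ range over the rationals, we see that $u$ has a non-tangential limit in $[0,\infty]$ at almost every tangential point.

Next take for $E$ the set of tangential points with $\Gamma_c^\theta\setminus U\subset B(o,N)$ at which this limit is $\infty$. Then \eqref{e:key} holds for all $b$, with the same $q$. Thus $h_E\le q$ on $U$. Since $h_E\to1$ and $q\to0$ at almost every point of $E$, we conclude that $\mu(E)=0$. As $N$ is arbitrary, the limit is finite almost everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:below}]
Convergence at $\theta$ implies boundedness on every tube $\Gamma_c^\theta$. Conversely, fix rationals $c>c_0$ and $m$, and let $E$ be the set of $\theta$ with $u\ge-m$ on $\Gamma_c^\theta$. By Lemma \ref{l:shadow}, $u+m\ge0$ on $U:=\{h_E>1-\eta\}$. By Corollary \ref{c:one}, almost every point of $E$ is tangential for $U$. Apply Theorem \ref{t:fatou}.
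\end{proof}

\section{Density of energy}\label{s:density}

\subsection{An entropy inequality}

\begin{lemma}\label{l:entropy}
Let $V\ni o$ be a bounded smooth domain and let $X_1,\dots,X_n$ be bounded Borel vector fields on $V$. Then
$$\int_{\partial M}\max_j\int_Vg_V\langle\nabla P_\theta,X_j\rangle\,d\mu(\theta)
\le\left(\log n\int_{\partial M}\max_j\int_Vg_VP_\theta|X_j|^2\,d\mu(\theta)\right)^{1/2}.$$
\end{lemma}

\begin{proof}
Partition $\partial M$ into Borel sets $E_j$ such that the maximum on the left is attained on $E_j$ by the index $j$. Discard the null sets and put $h_j:=h_{E_j}>0$. By Fubini's theorem and the Cauchy--Schwarz inequality, the left side is
$$\sum_j\int_Vg_V\langle\nabla h_j,X_j\rangle\le
\Bigl(\int_Vg_V\sum_j\frac{|\nabla h_j|^2}{h_j}\Bigr)^{1/2}
\Bigl(\sum_j\int_Vg_Vh_j|X_j|^2\Bigr)^{1/2}.$$
Since $\sum h_j=1$, the function $F:=\sum h_j\log h_j$ takes its values in $[-\log n,0]$. Also $\Delta F=\sum|\nabla h_j|^2/h_j$. So the first bracket is at most $\log n$, by \eqref{e:green}. The second equals $\sum_j\int_{E_j}\int_Vg_VP_\theta|X_j|^2\,d\mu(\theta)$, which is at most the integral of the maximum.
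\end{proof}

For a smooth function $w:M\to[0,1)$, define
$$\cD_w(\theta):=\sup_\varphi\int_MgP_\theta\,\varphi(w)|\nabla w|^2,$$
where $\varphi$ runs over the continuous, compactly supported probability densities on $\R$.

\begin{proposition}\label{p:max}
There is an absolute constant $C$ such that
$$\int_{\partial M}\cD_w\,d\mu\le C\Bigl(1+\int_Mg\,|\Delta w|\Bigr).$$
\end{proposition}

\begin{proof}
Let $\cD_{w,V}$ be defined like $\cD_w$, with $g_V$ and $V$ in place of $g$ and $M$. By monotone convergence, it suffices to bound $A:=\int\cD_{w,V}\,d\mu$ independently of $V$. For an interval $I$, put
$$X_I:=\ind{\{w\in I\}}\nabla w,\qquad N_I(\theta):=\int_Vg_V\langle\nabla P_\theta,X_I\rangle .$$

Given $\varphi$, define $\Phi$ by $\Phi'(t)=-\int_t^\infty\varphi$ and $\Phi(1)=0$. Then $|\Phi'|\le1$, and $0\le\Phi\le1$ on $[0,1]$. We have
$$\Delta\bigl(P_\theta\Phi(w)\bigr)=P_\theta\,\varphi(w)|\nabla w|^2+P_\theta\,\Phi'(w)\Delta w+2\Phi'(w)\langle\nabla P_\theta,\nabla w\rangle .$$
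Integrate against $g_V$. By \eqref{e:green}, the left side contributes at most $\int P_\theta\,d\omega_V=P_\theta(o)=1$. Since $-\Phi'(w)=\int\varphi(r)\ind{\{w<r\}}\,dr$, taking the supremum over $\varphi$ gives
\begin{equation}\label{e:tanaka}
\cD_{w,V}(\theta)\le1+\int_Vg_VP_\theta|\Delta w|+2\sup_{0\le r\le1}|N_{[0,r)}(\theta)| .
\end{equation}
The right side is bounded in $\theta$, because $P_\theta$ and $\nabla P_\theta$ are uniformly bounded on $V$. Hence $A<\infty$.

Let $\mathcal I_k$ be the family of the $2^k$ intervals $[j2^{-k},(j+1)2^{-k})$ contained in $[0,1)$. By the binary expansion of $r$, the interval $[0,r)$ is a disjoint union of such intervals, with at most one from each $\mathcal I_k$. Therefore
$$\sup_{0\le r\le 1}|N_{[0,r)}|\le\sum_{k\ge0}\max_{I\in\mathcal I_k}|N_I| .$$
For $I\in\mathcal I_k$, approximating $\ind{I}$ from above by continuous functions shows that $\int_Vg_VP_\theta|X_I|^2\le2^{-k}\cD_{w,V}(\theta)$. Lemma \ref{l:entropy}, applied to the $2^{k+1}$ fields $\pm X_I$, now gives
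$$\int_{\partial M}\max_{I\in\mathcal I_k}|N_I|\,d\mu\le\bigl((k+1)2^{-k}A\bigr)^{1/2}.$$
These bounds are summable in $k$. Integrating \eqref{e:tanaka} and using $\int P_\theta\,d\mu(\theta)=1$, we obtain $A\le1+\int_Mg|\Delta w|+C\sqrt A$. Since $A$ is finite, the proposition follows.
\end{proof}

\subsection{The density criterion}

\begin{proof}[Proof of Theorem \ref{t:density}]
The implication $(2)\Rightarrow(3)$ is trivial.

\smallskip
\textbf{Step 1: $(3)\Rightarrow(1)$ when $c>c_0$.} Fix an integer $m$ and let
$$E:=\{\theta:D_c^0(\theta)\le m\},\qquad U:=\{x: h_E(x)>1-\eta/2,\ |x|>1\}.$$
For $x\in U$, Lemma \ref{l:shadow} and \eqref{e:gP} give
$$\eta/2\le\mu_x\bigl(E\cap S_c(x)\bigr)\le C\,\mu\bigl(E\cap S_c(x)\bigr)/g(x).$$
By Fubini's theorem, $\int_Ug\,d\nu_0\le C\int_ED_c^0\,d\mu<\infty$. So the potential $p:=\int_UG(\cdot,y)\,d\nu_0(y)$ is finite at $o$. It is therefore superharmonic, with $\Delta p=-\nu_0=-\Delta u^+$ on $U$. By Weyl's lemma, $u^++p$ agrees almost everywhere on $U$ with a harmonic function $v$, and $v\ge u^+$. Thus $u=v-(v-u)$ is a difference of two non-negative harmonic functions on $U$. Almost every point of $E$ is tangential for $U$, by Corollary \ref{c:one}, and Theorem \ref{t:fatou} gives (1) at almost every such point.

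\smallskip
\textbf{Step 2: $(1)\Rightarrow(2)$ for every $c>0$.} Fix an integer $m$, let $E$ be the set of $\theta$ with $|u|\le m$ on $\Gamma_{c_0+1}^\theta$, and put $h:=h_E$. It suffices to prove (2) almost everywhere on $E$. By Lemma \ref{l:shadow}, $u$ is bounded on $\Omega:=\{h>1-\eta\}$. After an affine change of $u$, which does not affect (2), we may assume $0\le u<1$ on $\Omega$.

Put $F:=\max\bigl(u^2-3\eta^{-1}(1-h),-1\bigr)$ on $\Omega$ and $F:=-1$ elsewhere. Since $F=-1$ on the open set $\{h<1-2\eta/3\}$, the function $F$ is continuous and subharmonic on $M$, and $|F|\le1$. On $\Omega':=\{h>1-\eta/3\}$ we have $\Delta F=2|\nabla u|^2$. Applying \eqref{e:riesz} to $F$ and to $h^2$, we get
\begin{equation}\label{e:energy}
\int_{\Omega'}g|\nabla u|^2+\int_Mg|\nabla h|^2<\infty .
\end{equation}
Choose a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1-\eta/3]$ and to $1$ on $[1-\eta/4,\infty)$. The function $w:=\chi(h)u$ is smooth, with values in $[0,1)$, and
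$$\Delta w=\chi''(h)\,u\,|\nabla h|^2+2\chi'(h)\langle\nabla h,\nabla u\rangle$$
vanishes outside $\Omega'$. By \eqref{e:energy}, $\int_Mg|\Delta w|<\infty$. Proposition \ref{p:max} shows that $\cD_w$ is finite almost everywhere.

Now let $\theta\in E$ be such that $\cD_w(\theta)<\infty$ and $h\to1$ non-tangentially; almost every point of $E$ qualifies. By \eqref{e:gP}, there is a closed ball $B$ such that $w=u$ and $gP_\theta\ge C^{-1}$ on the open set $O:=\Gamma_c^\theta\setminus B$. Hence
$$\int_O\varphi(u)|\nabla u|^2\le C\,\cD_w(\theta)$$
for every density $\varphi$ as above. As the support of $\varphi$ shrinks to a point $r$, the measures
\begin{equation}\label{e:coarea}
\varphi(u)|\nabla u|^2=\Delta\int(u-t)^+\varphi(t)\,dt
\end{equation}
converge vaguely to $\nu_r$. So $\nu_r(O)\le C\,\cD_w(\theta)$ for all $r$. Finally, if $\psi\ge\ind{B}$ is smooth with compact support, then
$$\nu_r(B)\le\int\psi\,d\nu_r=-\int_{\{u>r\}}\langle\nabla\psi,\nabla u\rangle\le\int|\nabla\psi||\nabla u| ,$$
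a bound independent of $r$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:energy}]
By \eqref{e:coarea}, $J_c^\theta=\int_\R D_c^r(\theta)\,dr$. If $u$ converges non-tangentially at $\theta$, the integrand vanishes outside a bounded interval. For almost every such $\theta$ it is also bounded, for all integers $c$, by Theorem \ref{t:density}. So the energies are finite.

Conversely, fix $c>c_0$. By Fubini's theorem there is a level $r$ such that $D_c^r(\theta)<\infty$ for almost every $\theta$ with $J_c^\theta<\infty$. Apply Theorem \ref{t:density} to $u-r$.
\end{proof}

\section{Narrow tubes}\label{s:example}

The condition $c>c_0$ was needed only for Lemma \ref{l:shadow}. To show that it cannot be dropped, we build a metric whose rays avoid a family of thin channels, and a harmonic function which is large only inside the channels.

\begin{proof}[Proof of Proposition \ref{p:example}]
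\textbf{Step 1: the manifold.} Take a simple closed geodesic in a closed hyperbolic $3$-manifold, for instance a shortest one. Its lifts are lines in $\mathbb H^3$ at mutual distance greater than $8\varepsilon$, for some $\varepsilon>0$. Let $\varrho$ be the hyperbolic distance to their union. Near each line, the hyperbolic metric is
$$ds_0^2=d\varrho^2+\sinh^2\varrho\,d\alpha^2+\cosh^2\varrho\,dt^2 .$$
Put $m:=\cosh3\varepsilon$ and choose $\Lambda$ with $2\varepsilon(\Lambda-m)>\pi\sinh3\varepsilon$. Take a smooth $f>0$ such that $f=\Lambda$ on $[0,2\varepsilon]$, $f(\varrho)\cosh\varrho\ge m$ on $[0,3\varepsilon]$, $f(3\varepsilon)=1$, and $f=1$ on $[4\varepsilon,\infty)$. Let $M$ be $\mathbb H^3$ with the length element $ds=f(\varrho)\,ds_0$, and choose $o$ with $\varrho(o)>3\varepsilon$. This manifold covers a closed manifold and is bi-Lipschitz to $\mathbb H^3$. It is therefore coercive and, by the stability of quasi-geodesics, Gromov hyperbolic and roughly starlike.

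Consider an arc in $\{\varrho\le3\varepsilon\}$ which meets $\{\varrho\le\varepsilon\}$ and has both ends on $\{\varrho=3\varepsilon\}$. Let $\tau\ge0$ be the difference between the $t$-coordinates of its ends. Along the arc $ds\ge m|dt|$. On the part where $\varrho\le2\varepsilon$, whose hyperbolic length is at least $2\varepsilon$, we even have $ds\ge m|dt|+(\Lambda-m)ds_0$. So its length is at least $m\tau+2\varepsilon(\Lambda-m)$. Its ends can be joined on the cylinder $\{\varrho=3\varepsilon\}$ by a path of length at most $m\tau+\pi\sinh3\varepsilon$. Hence the arc is not minimizing.

Consequently, a ray from $o$ which meets $\{\varrho\le\varepsilon\}$ stays near one line from then on, and converges to one of its ends. These ends form a countable set. This set is $\mu$-null, because $\mu(\{\theta\})P_\theta\le1$ while $P_\theta$ is unbounded by \eqref{e:gP}. Thus, with $c:=\varepsilon/6$, the tube $\Gamma_{3c}^\theta$ misses $W:=\{\varrho<\varepsilon/2\}$ for almost every $\theta$.

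\smallskip
\textbf{Step 2: moving a pole to infinity.} We use Runge's method; compare \cite{GGO80}. Put $\sigma(x):=e^{-\beta|x|/2}$. We claim that if $V$ is an open neighbourhood of a hyperbolic half-line with origin $z$, then there are harmonic functions $v$ on $M$ with $|v|\le\sigma$ outside $V$ and $v(z)$ arbitrarily large.

Let $B$ be an open ball and $B'\subset B$ a non-empty open set. For $y\in B$, the function $G(\cdot,y)/\sigma$ belongs to $C_0(M\setminus B)$. If a finite signed measure $\lambda$ on $M\setminus B$ annihilates these functions for $y\in B'$, then $y\mapsto\int G(x,y)\sigma(x)^{-1}d\lambda(x)$ is harmonic on $B$ and zero on $B'$. By unique continuation \cite{Aro57} it is zero on $B$. By the Hahn--Banach theorem, the functions with $y\in B$ are thus uniform limits of linear combinations of those with $y\in B'$.

Take $a\ne z$ on the half-line. Cover the part beyond $a$ by open balls $B_1\ni a,B_2,\dots$ contained in $V\setminus\{z\}$, such that consecutive balls intersect and each compact set meets only finitely many. Starting from $v_0:=G(\cdot,a)$, choose linear combinations $v_i$ of Green functions with poles in $B_i\cap B_{i+1}$ such that $|v_i-v_{i-1}|\le2^{-i}\sigma$ outside $B_i$. Their limit $v$ is harmonic on $M$, and $|v-G(\cdot,a)|\le\sigma$ on $(M\setminus V)\cup\{z\}$. As $a\to z$, we have $G(z,a)\to\infty$, while $G(\cdot,a)\le C\sigma$ outside $V$ with $C$ independent of $a$. So $v/(C+1)$ proves the claim.

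\smallskip
\textbf{Step 3: the function.} List the orbit of a point of one of the lines under the deck group as $z_1,z_2,\dots$, by non-decreasing hyperbolic distance to $o$. From $z_k$, follow its line in a direction in which this distance increases. Let $V_k\subset W$ be an open neighbourhood of the resulting half-line, within distance $1$ of it and avoiding $z_1,\dots,z_{k-1}$. Each compact set meets only finitely many $V_k$. By Step 2, choose harmonic functions $u_k$ inductively with
$$|u_k|\le2^{-k-1}\sigma\ \text{ outside }V_k,\qquad u_k(z_k)\ge k+\sum_{j<k}|u_j(z_k)| .$$
Then $u:=1+\sum_ku_k$ is harmonic on $M$, $u(z_k)\ge k$, and $|u-1|\le\sigma/2$ outside $W$. For any $\theta$, a wide tube contains infinitely many $z_k$, so $u$ does not converge non-tangentially at $\theta$.

Now suppose that $\Gamma_{3c}^\theta$ misses $W$. Then $\frac12\le u\le\frac32$ on this tube. For $x\in\Gamma_c^\theta$, take a smooth $\psi\ge\ind{B(x,c)}$ supported in $B(x,2c)$ with $|\Delta\psi|\le C$; the constant is uniform because $M$ covers a closed manifold. For every $r$,
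$$\nu_r(B(x,c))\le\int\bigl((u-r)^+-(1-r)^+\bigr)\Delta\psi\le C\sigma(x).$$
Sum over a maximal $c$-separated subset of $\Gamma_c^\theta$. The tube lies within bounded distance of a single ray, so this subset has a bounded number of points in each shell $\{n\le|x|<n+1\}$. Hence $\sup_rD_c^r(\theta)<\infty$.
\end{proof}

\end{document}
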